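\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usetikzlibrary{petri,arrows}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[style=remark,numbered=no]{remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\reset}[1]{#1^{\circ}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\I}{\mathsf{i}}
\newcommand{\Fin}{\mathsf{f}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\start}{\mathit{start}}
\newcommand{\finish}{\mathit{finish}}

\title{Short Proofs for Acyclic Petri and Workflow Nets with Resets}
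\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chistikov, Czerwi\'nski, Hofman, Mazowiecki, and Sinclair-Banks classified
coverability and reachability for Petri nets with resets whose arcs form no
cycle. Coverability is \PSPACE-complete and reachability is undecidable, and
for workflow nets both problems are \PSPACE-complete. We give a short,
self-contained proof of the whole classification. Both lower bounds follow from
one observation: a net becomes acyclic if every transition is split into a half
that produces and a half that consumes, and resets can force the two halves to
be fired together. For the upper bound on coverability, we read a shortest
covering run backwards and find a weight that drops at every step. This also
closes a gap in the original argument.
\end{abstract}

\section{Introduction}

A Petri net stores tokens in places, and its transitions consume tokens from
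some places and produce tokens in others. The \emph{reachability problem} asks
whether one distribution of tokens, called a marking, can be turned into another.
The \emph{coverability problem} allows surplus tokens at the end. If transitions
may also \emph{reset} places, that is, empty them, then reachability is
undecidable~\cite{AK76,DFS98} and coverability is
\textsf{Ackermann}-complete~\cite{Sch10,FFSS11}.

Chistikov, Czerwi\'nski, Hofman, Mazowiecki, and Sinclair-Banks~\cite{CCHMS23}
studied these problems for nets that are \emph{acyclic}: the consumption and
production arcs form no cycle, while resets are unrestricted. They also
considered \emph{workflow nets}~\cite{Aal98}, in which every place and transition
lies on a path from an initial place to a final place.
Figure~\ref{fig:table} shows their classification. Most of their work goes into
\PSPACE-hardness. They build a net that enumerates the assignments of a
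quantified Boolean formula, and verify it with a family of invariants, six
claims, and two inductions over the quantifier prefix. A further reduction
makes the arc weights small.

\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c}
 & Coverability & Reachability\\ \hline
Acyclic workflow nets with resets & \PSPACE-complete & \PSPACE-complete\\
Acyclic Petri nets with resets & \PSPACE-complete & Undecidable
\end{tabular}
\caption{The classification of~\cite{CCHMS23}.}
\label{fig:table}
\end{figure}

\paragraph{Our results.}
We reprove all four theorems behind this classification. The statements are due
to~\cite{CCHMS23}; our contribution is the shorter route to them. In an acyclic
workflow net, a suitable weighted count of the tokens drops whenever a
transition is fired, which gives the first upper bound.

\begin{restatable}{theorem}{workflowreach}\label{thm:wreach}
For acyclic workflow nets with resets, reachability can be decided in polynomial
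space, even if all numbers are written in binary.
\end{restatable}

In an acyclic Petri net, tokens may appear from nowhere, so this count can grow.
We count instead the tokens that are still \emph{needed} to complete a shortest
covering run. With the weights reversed, this count drops at every step from
the end of the run towards its beginning.

\begin{restatable}{theorem}{petricover}\label{thm:pcover}
For acyclic Petri nets with resets, coverability can be decided in polynomial
space, even if all numbers are written in binary.
\end{restatable}

For the lower bounds, we split each transition $t$ of a net, which may have
cycles, into an \emph{opening} $t^+$ that produces and a \emph{closing} $t^-$
that consumes; see Figure~\ref{fig:split}. The result is acyclic. Each opening
issues a ticket for its own closing and destroys any other ticket. Hence a run
with at least as many closings as openings consists of pairs $t^+t^-$, and so
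it is a run of the original net. If we permit only $2^k$ openings and demand
$2^k$ closings, we can simulate a Turing machine for $2^k$ steps.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth',every transition/.style={minimum size=6mm}]
\node[place] (p0) at (0,0) {$p$};
\node[place] (q0) at (2.4,0) {$q$};
\node[transition] (t) at (1.2,0.9) {$t$};
\node[transition] (u) at (1.2,-0.9) {$u$};
\path[->] (p0) edge (t) (t) edge (q0) (q0) edge (u) (u) edge (p0);
\node[transition] (tp) at (5.5,1) {$t^+$};
\node[transition] (up) at (5.5,-1) {$u^+$};
\node[place] (ct) at (7.7,1.5) {$c_t$};
\node[place] (q) at (7.7,0.5) {$q$};
\node[place] (p) at (7.7,-0.5) {$p$};
\node[place] (cu) at (7.7,-1.5) {$c_u$};
\node[transition] (tm) at (9.9,1) {$t^-$};
\node[transition] (um) at (9.9,-1) {$u^-$};
\path[->] (tp) edge (ct) (tp) edge (q) (up) edge (p) (up) edge (cu)
          (ct) edge (tm) (p) edge (tm) (q) edge (um) (cu) edge (um);
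\end{tikzpicture}
\caption{Left: a net with a cycle. Right: its split net. Each of $t^+$ and $u^+$
resets both ticket places $c_t$ and $c_u$ before it produces tokens; the resets
are not drawn.}
\label{fig:split}
\end{figure}

\begin{restatable}{theorem}{workflowcover}\label{thm:wcover}
For acyclic workflow nets with resets, both coverability and reachability are
\PSPACE-hard. This holds even if all arc weights are at most $2$, the initial
marking is one token in the initial place, and the target is one token in the
final place.
\end{restatable}

With reachability as the objective and no workflow condition, one extra place
suffices to compare the numbers of openings and closings. The same construction
then simulates runs of any length.

\begin{restatable}{theorem}{petrireach}\label{thm:preach}
For acyclic Petri nets with resets, no algorithm decides reachability, even if
all arc weights are $1$.
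\end{restatable}

\paragraph{Related work.}
We know of no proof of the classification other than that of~\cite{CCHMS23},
and we reuse several of its ideas. Its undecidability proof also splits
transitions, into three parts that are sequenced by zero tests, with consumption
before production. Its hardness proof also chooses a target that leaves no room
for losing tokens to resets. Such budgets appear in~\cite{Sch10} as well, and in
later work on the soundness of workflow nets with resets~\cite{BFHMO24}. Our
doubling and halving chains, and the weight in Section~\ref{sec:wreach}, are
adapted from~\cite{CCHMS23}. What we add to the lower bounds is the two-part
split with tickets (Lemma~\ref{lem:split}), which makes a simulation of
quantifiers unnecessary.

The encoding of a space-bounded Turing machine as a Petri net is
classical~\cite{JLL77,CEP95}. So is the replacement of zero tests by resets in
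Lemma~\ref{lem:minsky}~\cite{AK76,DFS98}, which we use in the form given
in~\cite{CCHMS23}. The vectors in the proof of Lemma~\ref{lem:short} are those
computed by the backward coverability algorithm~\cite{ACJT00,FS01}, whose
running time on other classes of nets is analysed in~\cite{BG11,SS24}. Our
addition is that acyclicity gives a weight that decreases along these vectors.

\section{Preliminaries}

We write $[i,j]=\{i,\dots,j\}$. Vectors are compared coordinatewise, and
$\norm{\vec v}$ is the sum of the coordinates of a nonnegative vector $\vec v$.

\paragraph{Petri nets.}
A \emph{Petri net with resets} has a finite set $P$ of \emph{places} and a finite
set $T$ of \emph{transitions}. Each $t\in T$ comes with vectors
$\pre t,\post t\in\N^P$ and a set $\reset t\subseteq P$. We say that $t$
\emph{consumes} $\pre t$, \emph{resets} the places in $\reset t$, and
\emph{produces} $\post t$; it does so in this order. Formally, a \emph{marking}
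is a vector $\vec m\in\N^P$, and $t$ can be \emph{fired} at $\vec m$ if
$\vec m\ge\pre t$. Firing leads to the marking $\vec m'$ given by
\[
\vec m'[p]=
\begin{cases}
\post t[p] & \text{if } p\in\reset t,\\
\vec m[p]-\pre t[p]+\post t[p] & \text{otherwise.}
\end{cases}
\]
We write $\vec m\xrightarrow{t}\vec m'$ and extend this notation to sequences of
transitions. A sequence of firings is a \emph{run}, and
$\vec m\xrightarrow{*}\vec m'$ means that some run leads from $\vec m$ to
$\vec m'$. A run \emph{covers} $\vec n$ if it ends in a marking $\vec m'\ge\vec n$.

The net has an \emph{arc} from $p$ to $t$ of weight $\pre t[p]$, and one from $t$
to $p$ of weight $\post t[p]$, whenever these numbers are positive. Resets do not
count as arcs. The net is \emph{acyclic} if its arcs form no directed cycle.

\paragraph{Workflow nets.}
A \emph{workflow net with resets} is a Petri net with resets that has an
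\emph{initial place} $\I$ without incoming arcs and a \emph{final place} $\Fin$
without outgoing arcs, such that every place and transition lies on a directed
path from $\I$ to $\Fin$.

\paragraph{Decision problems.}
An instance consists of a net and two markings $\vec m$ and $\vec n$.
\emph{Reachability} asks whether $\vec m\xrightarrow{*}\vec n$, and
\emph{coverability} asks whether some run from $\vec m$ covers $\vec n$.

We rely on two textbook results. By Savitch's theorem~\cite{Sav70},
nondeterministic polynomial space equals \PSPACE. Minsky's theorem~\cite{Min67}
on two-counter machines is stated in Section~\ref{sec:preach}.

\section{Upper Bounds}

Fix an acyclic Petri net with resets and markings $\vec m$ and $\vec n$. List the
places in a topological order $p_1,\dots,p_d$. Thus $i<j$ whenever a transition
consumes from $p_i$ and produces in $p_j$. Let $K$ be $2$ plus the sum of all arc
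weights, so that $\norm{\pre t}<K$ and $\norm{\post t}<K$ for every transition
$t$. The number $K^d$ has polynomially many bits.

\subsection{Reachability in Acyclic Workflow Nets with Resets}
\label{sec:wreach}

\workflowreach*

\begin{proof}
Give each token in $p_i$ the weight $K^{d-i}$. In a workflow net, every transition
consumes a token from some place $p_i$. It produces fewer than $K$ tokens, each
of weight at most $K^{d-i-1}$, and its resets only remove tokens. So every firing
decreases the total weight. Hence each marking reachable from $\vec m$ has at
most $K^d\norm{\vec m}$ tokens. We can therefore guess a run to $\vec n$ step by
step in polynomial space, and Savitch's theorem applies.
\end{proof}

\subsection{Coverability in Acyclic Petri Nets with Resets}

\petricover*

The theorem follows from a bound on the length of covering runs.

\begin{lemma}\label{lem:short}
If some run from $\vec m$ covers $\vec n$, then one of length at most
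$K^d\norm{\vec n}$ does.
\end{lemma}

\begin{proof}
Let $\vec m=\vec m_0\xrightarrow{t_1}\vec m_1\xrightarrow{t_2}\cdots
\xrightarrow{t_\ell}\vec m_\ell\ge\vec n$ be a shortest covering run. Define
vectors $\vec r_\ell,\dots,\vec r_0\in\N^P$ by $\vec r_\ell=\vec n$ and
\[
\vec r_{j-1}[p]=\pre{t_j}[p]+\max\bigl(0,\ \vec r_j[p]-\post{t_j}[p]\bigr).
\]
We claim that, for every marking $\vec x$,
\begin{equation}\label{eq:need}
t_{j+1}\cdots t_\ell \text{ can be fired from $\vec x$ and covers $\vec n$}
\quad\Longleftrightarrow\quad \vec x\ge\vec r_j .
\end{equation}
This is clear for $j=\ell$. Suppose it holds for some $j\ge1$; in particular,
$\vec m_j\ge\vec r_j$. We determine, place by place, when $t_j$ can be fired at
$\vec x$ and leads to a marking that is at least $\vec r_j$. If $t_j$ does not
reset $p$, the conditions are $\vec x[p]\ge\pre{t_j}[p]$ and
$\vec x[p]-\pre{t_j}[p]+\post{t_j}[p]\ge\vec r_j[p]$. If $t_j$ resets $p$, then
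$\post{t_j}[p]=\vec m_j[p]\ge\vec r_j[p]$, so the only condition is
$\vec x[p]\ge\pre{t_j}[p]$. In both cases this amounts to
$\vec x[p]\ge\vec r_{j-1}[p]$, which proves~\eqref{eq:need} for $j-1$.

Now let $j\in[1,\ell]$. If $\vec r_{j-1}\ge\vec r_j$, then
$\vec m_{j-1}\ge\vec r_{j-1}\ge\vec r_j$, and by~\eqref{eq:need} we could omit
$t_j$ from the run. As the run is shortest, there is a place $p_i$ with
$\vec r_{j-1}[p_i]<\vec r_j[p_i]$. Then $t_j$ must produce in $p_i$, so it
consumes only from $p_1,\dots,p_{i-1}$. Let $w(\vec v)=\sum_{h=1}^d K^h\,\vec v[p_h]$.
Since $\vec r_{j-1}\le\vec r_j+\pre{t_j}$, with strict inequality at $p_i$,
\[
w(\vec r_{j-1})\ \le\ w(\vec r_j)+\norm{\pre{t_j}}\cdot K^{i-1}-K^i\ <\ w(\vec r_j).
\]
Thus $0\le w(\vec r_0)<\dots<w(\vec r_\ell)$ are integers, and
$\ell\le w(\vec n)\le K^d\norm{\vec n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcover}]
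Guess a covering run of length at most $L=K^d\norm{\vec n}$, storing only a step
counter and the current marking. That marking has at most $\norm{\vec m}+KL$
tokens, so polynomial space suffices, and Savitch's theorem applies.
\end{proof}

\begin{remark}
The argument in Section~3.2 of the arXiv version of~\cite{CCHMS23} works forwards.
A transition that consumes only from places holding $\omega$ (infinitely many)
tokens puts $\omega$ in every place that it produces in and does not reset. The
finite entries of all reachable markings are then claimed to be exponentially
bounded. This can fail when a transition resets a place and also produces in it.
Let $t$ consume nothing, reset $p$, and produce one token in $p$, and let $u$ move
a token from $p$ to $q$. For every $j$, firing $(tu)^j$ adds $j$ tokens to $q$,
and no $\omega$ is ever introduced. Lemma~\ref{lem:short} includes such nets, so
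the theorem stands as stated in~\cite{CCHMS23}.
\end{remark}

\section{Lower Bounds}

Call a Petri net with resets \emph{separated} if no transition produces in a place
that the same transition consumes from or resets. A separated net $\Nn$ may have
cycles. Its \emph{split net} $\Ss(\Nn)$ has the places $P$ of $\Nn$ and a new
\emph{ticket place} $c_t$ for each transition $t$ of $\Nn$. Each $t$ is replaced
by two transitions.
\begin{itemize}
\item The \emph{opening} $t^+$ consumes nothing, resets all ticket places, and
produces $\post t$ and one token in $c_t$.
\item The \emph{closing} $t^-$ consumes $\pre t$ and one token from $c_t$, resets
the places in $\reset t$, and produces nothing.
\end{itemize}
Every arc goes from an opening to a place or from a place to a closing, so
$\Ss(\Nn)$ is acyclic. Whenever we add places to a net, we identify each old
marking with its extension by zeros.

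\begin{lemma}\label{lem:split}
Let $\Nn$ be separated and let $\vec m$ be a marking of $\Nn$.
\begin{enumerate}
\item[\textup{(a)}] If $t_1\cdots t_\ell$ leads from $\vec m$ to $\vec v$ in
$\Nn$, then so does $t_1^+t_1^-\cdots t_\ell^+t_\ell^-$ in $\Ss(\Nn)$.
\item[\textup{(b)}] If $\vec m\xrightarrow{\sigma}\vec v$ in $\Ss(\Nn)$, and
$\sigma$ has at least as many closings as openings, then $\vec v$ is a marking of
$\Nn$ and $\vec m\xrightarrow{*}\vec v$ in $\Nn$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a marking with empty ticket places, the pair $t^+t^-$ puts a token in $c_t$ and
removes it again. On $P$ it acts like $t$, except that it produces first. As $\Nn$
is separated, this change of order is immaterial: the pair can be fired exactly
when $t$ can, with the same result. This proves~(a).

For~(b), note that the ticket places are empty at the start. After $t^+$ they hold
exactly one token, in $c_t$. So they never hold more than one, and they are empty
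after every closing. It follows that each closing $t^-$ in $\sigma$ comes
immediately after the opening $t^+$. Since there are at least as many closings as
openings, these pairs make up all of $\sigma$. Replace each pair $t^+t^-$ by $t$.
\end{proof}

\subsection{Coverability in Acyclic Workflow Nets with Resets}

\workflowcover*

\subsubsection*{Proof Approach}

We encode a Turing machine as a separated net, split this net, and add two chains
of places that count openings and closings.

Fix a language in \PSPACE\ and a one-tape machine $M$ for it, with states $Q$ and
tape alphabet $\Gamma$. On the given input, $M$ stays within the first $s$ cells,
where $s\ge2$ is polynomial in the input length. As usual, we may assume that the
head moves at every step and that there is a single accepting configuration, with
a blank tape and the head on the first cell. A configuration is a word of length
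$s$ over $\Sigma=\Gamma\cup(Q\times\Gamma)$, where the unique letter from
$Q\times\Gamma$ marks the head. A step rewrites two adjacent letters by one of
finitely many rules $\alpha\beta\to\alpha'\beta'$. The head leaves one of the two
cells and enters the other, so $\alpha\ne\alpha'$ and $\beta\ne\beta'$.

Let $\Nn$ have the places $P=[1,s]\times\Sigma$, and encode a configuration
$x_1\cdots x_s$ by one token in each place $(j,x_j)$. For each rule and each
$j\in[1,s-1]$, a transition consumes one token from each of $(j,\alpha)$ and
$(j+1,\beta)$, and produces one in each of $(j,\alpha')$ and $(j+1,\beta')$. These
transitions perform exactly the steps of $M$. We also add an \emph{idle}
transition, which has no arcs. There are no resets, and $\Nn$ is separated.

Let $\vec m$ and $\vec n$ encode the initial and the accepting configuration, and
let $k=|P|$. Then the following hold.
\begin{enumerate}
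\item[(A)] If $M$ accepts, then $\Nn$ has a run of length exactly $2^k$ from
$\vec m$ to $\vec n$. Indeed, there are at most $2^k$ configurations, and a
shortest accepting computation can be padded with idle steps.
\item[(B)] If a run of $\Nn$ from $\vec m$ covers $\vec n$, then $M$ accepts.
Indeed, every marking on the run has $s$ tokens, so the run ends in $\vec n$.
\end{enumerate}

\subsubsection*{Construction of the Acyclic Workflow Net with Resets}

We obtain $\Ww$ from $\Ss(\Nn)$ by adding the places $\I$, $\Fin$,
$a_0,\dots,a_k$, and $b_0,\dots,b_k$; see Figure~\ref{fig:workflow}. Every opening
now also consumes one token from $a_k$, and every closing also produces one token
in $b_k$. There are the following new transitions, none of which resets anything.
\begin{itemize}
\item The transition $\start$ consumes one token from $\I$, and produces $\vec m$
and one token in $a_0$.
\item For each $j\in[1,k]$, a \emph{doubling} transition consumes one token from
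$a_{j-1}$ and produces two in $a_j$, and a \emph{halving} transition consumes two
tokens from $b_j$ and produces one in $b_{j-1}$.
\item The transition $\finish$ consumes $\vec n$ and one token from $b_0$, and
produces one token in $\Fin$.
\item Two dummy transitions $z$ and $z'$ serve only to meet the workflow
condition. Each consumes two tokens from $\I$. In addition, $z$ produces one token
in every place of $P$, while $z'$ consumes one from every place of $P$ and
produces one in $\Fin$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth',font=\small,x=0.95cm,
  every transition/.style={minimum size=6mm,inner sep=2pt}]
\node[place] (i) at (0,0) {$\I$};
\node[transition] (st) at (1.3,0) {$\start$};
\node[place] (a0) at (2.6,0) {$a_0$};
\node[place] (ak) at (4.4,0) {$a_k$};
\node[transition] (tp) at (5.6,0) {$t^+$};
\node[place] (c) at (6.9,0) {$c_t$};
\node[transition] (tm) at (8.2,0) {$t^-$};
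\node[place] (bk) at (9.4,0) {$b_k$};
\node[place] (b0) at (11.2,0) {$b_0$};
\node[transition] (fi) at (12.6,0) {$\finish$};
\node[place] (f) at (14,0) {$\Fin$};
\node[draw,rounded corners,minimum width=14mm,minimum height=7mm]
  (P) at (6.9,1.6) {$P$};
\path[->] (i) edge (st) (st) edge (a0) (ak) edge (tp) (tp) edge (c)
  (c) edge (tm) (tm) edge (bk) (b0) edge (fi) (fi) edge (f)
  (a0) edge[dashed] node[below=3mm] {doubling} (ak)
  (bk) edge[dashed] node[below=3mm] {halving} (b0)
  (tp) edge node[left] {$\post t$} (P)
  (P) edge node[right] {$\pre t$} (tm)
  (st) edge[out=60,in=180] node[above] {$\vec m$} (P)
  (P) edge[out=0,in=120] node[above] {$\vec n$} (fi);
\end{tikzpicture}
\caption{The net $\Ww$, shown for one transition $t$ of $\Nn$ and without $z$ and
$z'$. The only resets are those of the ticket places by the openings.}
\label{fig:workflow}
\end{figure}

Every arc points forwards in the order: $\I$; $\start$ and $z$; the doubling chain
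from $a_0$ to $a_k$; the openings; the places of $\Ss(\Nn)$; the closings; the
halving chain from $b_k$ to $b_0$; $\finish$ and $z'$; $\Fin$. So $\Ww$ is acyclic.
It is a workflow net, because each of its places and transitions lies on a path
of one of the forms
\[
\I,\ \start,\ a_0,\dots,a_k,\ t^+,\ c_t,\ t^-,\ b_k,\dots,b_0,\ \finish,\ \Fin
\qquad\text{or}\qquad
\I,\ z,\ p,\ z',\ \Fin\quad(p\in P).
\]
The initial marking is one token in $\I$, and the target is one token in $\Fin$.

\subsubsection*{Part One: Coverability implies Acceptance}

Consider a run that covers the target. It begins with $\start$, after which $\I$
stays empty. So $\start$ is fired once, $z$ and $z'$ are never fired, and the token
in $\Fin$ comes from $\finish$. Cut the run just before the first $\finish$, and
let $\sigma$ be its subsequence of openings and closings.

By induction on $j$, at most $2^j$ tokens have been produced in $a_j$. Similarly,
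since $b_0$ holds a token, at least $2^j$ tokens have been produced in $b_j$. For
$j=k$, this shows that $\sigma$ has at most $2^k$ openings and at least $2^k$
closings. The doubling and halving transitions do not touch the places of
$\Ss(\Nn)$, so $\sigma$ is a run of $\Ss(\Nn)$ from $\vec m$. It covers $\vec n$,
because $\finish$ can be fired next. By Lemma~\ref{lem:split}(b) and~(B), $M$
accepts.

\subsubsection*{Part Two: Acceptance implies Reachability}

Suppose that $M$ accepts. Fire $\start$, and double until $a_k$ holds $2^k$
tokens. By~(A) and Lemma~\ref{lem:split}(a), some $2^k$ pairs $t^+t^-$ now turn
$\vec m$ into $\vec n$; they also empty $a_k$ and put $2^k$ tokens in $b_k$. Halve
these down to one token in $b_0$, and fire $\finish$. The marking reached is
exactly the target.

\subsubsection*{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:wcover}]
The net $\Ww$ can be built in polynomial time, and its arc weights are at most
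$2$. By the two parts, the target is reachable if $M$ accepts, and it is not even
coverable otherwise.
\end{proof}

Together with Theorems~\ref{thm:wreach} and~\ref{thm:pcover}, this gives three of
the four entries of Figure~\ref{fig:table}.

\begin{corollary}
With either unary or binary encoding, the following problems are
\PSPACE-complete: coverability in acyclic Petri nets with resets, and both
coverability and reachability in acyclic workflow nets with resets.
\end{corollary}

\subsection{Reachability in Acyclic Petri Nets with Resets}
\label{sec:preach}

\petrireach*

A \emph{two-counter machine} has finitely many states, two counters over $\N$, and
finitely many instructions $(q,\mathit{op},q')$. Such an instruction changes the
state from $q$ to $q'$, and $\mathit{op}$ increments a counter, decrements a
positive counter, or checks that a counter is zero. Minsky's
theorem~\cite{Min67} says that it is undecidable whether a given machine can go
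from a state $q_0$ to a state $q_1$, with both counters zero at the start and at
the end. We may assume $q\ne q'$ in every instruction: a self-loop can be routed
through two fresh states by appending an increment and a decrement of one counter.

\begin{lemma}\label{lem:minsky}
Reachability is undecidable for separated nets with all arc weights $1$.
\end{lemma}

\begin{proof}
Take a place for each state, and two places $x$ and $x'$ for each counter $x$. An
instruction $(q,\mathit{op},q')$ becomes a transition that moves a token from $q$
to $q'$. In addition, an increment of $x$ produces a token in both $x$ and $x'$, a
decrement consumes a token from both, and a zero test resets $x$ only. This net is
separated. Let $\vec m$ and $\vec n$ consist of one token in $q_0$ and in $q_1$,
respectively.

A computation of the machine gives a run in which $x$ and $x'$ both hold the value
of the counter. Conversely, along any run the difference $\vec v[x']-\vec v[x]$
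never decreases, and it increases whenever $x$ is reset while non-empty. It is
zero at both $\vec m$ and $\vec n$. So a run from $\vec m$ to $\vec n$ resets only
empty places, and is therefore a computation of the machine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preach}]
Let $(\Nn,\vec m,\vec n)$ be an instance as in Lemma~\ref{lem:minsky}. Add to
$\Ss(\Nn)$ a place $e$ that is never reset. Let every opening produce one token in
$e$, and let every closing consume one from $e$. The new net is still acyclic, and
its arc weights are $1$.

If $\vec m\xrightarrow{*}\vec n$ in $\Nn$, then the run from
Lemma~\ref{lem:split}(a) also leads from $\vec m$ to $\vec n$ in the new net.
Conversely, a run of the new net from $\vec m$ to $\vec n$ starts and ends with $e$
empty, so it has equally many openings and closings. Ignoring $e$ and applying
Lemma~\ref{lem:split}(b), we get $\vec m\xrightarrow{*}\vec n$ in $\Nn$.
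\end{proof}

\begin{thebibliography}{99}

\bibitem{Aal98}
W.~M.~P. van der Aalst.
The application of Petri nets to workflow management.
\emph{J. Circuits Syst. Comput.}, 8(1):21--66, 1998.

\bibitem{ACJT00}
P.~A. Abdulla, K.~\v{C}er\={a}ns, B.~Jonsson, and Y.-K. Tsay.
Algorithmic analysis of programs with well quasi-ordered domains.
\emph{Inf. Comput.}, 160(1--2):109--127, 2000.

\bibitem{AK76}
T.~Araki and T.~Kasami.
Some decision problems related to the reachability problem for Petri nets.
\emph{Theor. Comput. Sci.}, 3(1):85--104, 1976.

\bibitem{BFHMO24}
M.~Blondin, A.~Finkel, P.~Hofman, F.~Mazowiecki, and P.~Offtermatt.
Soundness of reset workflow nets.
In \emph{LICS 2024}. arXiv:2503.04440.

\bibitem{BG11}
L.~Bozzelli and P.~Ganty.
Complexity analysis of the backward coverability algorithm for VASS.
In \emph{RP 2011}, LNCS 6945, pages 96--109.

\bibitem{CEP95}
A.~Cheng, J.~Esparza, and J.~Palsberg.
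Complexity results for 1-safe nets.
\emph{Theor. Comput. Sci.}, 147(1--2):117--136, 1995.

\bibitem{CCHMS23}
D.~Chistikov, W.~Czerwi\'nski, P.~Hofman, F.~Mazowiecki, and H.~Sinclair-Banks.
Acyclic Petri and workflow nets with resets.
In \emph{FSTTCS 2023}, LIPIcs 284, pages 16:1--16:18.
Full version: arXiv:2310.01992.

\bibitem{DFS98}
C.~Dufourd, A.~Finkel, and Ph.~Schnoebelen.
Reset nets between decidability and undecidability.
In \emph{ICALP 1998}, LNCS 1443, pages 103--115.

\bibitem{FFSS11}
D.~Figueira, S.~Figueira, S.~Schmitz, and Ph.~Schnoebelen.
Ackermannian and primitive-recursive bounds with Dickson's lemma.
In \emph{LICS 2011}, pages 269--278.

\bibitem{FS01}
A.~Finkel and Ph.~Schnoebelen.
Well-structured transition systems everywhere!
\emph{Theor. Comput. Sci.}, 256(1--2):63--92, 2001.

\bibitem{JLL77}
N.~D. Jones, L.~H. Landweber, and Y.~E. Lien.
Complexity of some problems in Petri nets.
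\emph{Theor. Comput. Sci.}, 4(3):277--299, 1977.

\bibitem{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{J. Comput. Syst. Sci.}, 4(2):177--192, 1970.

\bibitem{SS24}
S.~Schmitz and L.~Sch\"utze.
On the length of strongly monotone descending chains over $\N^d$.
In \emph{ICALP 2024}. arXiv:2310.02847.

\bibitem{Sch10}
Ph.~Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets.
In \emph{MFCS 2010}, LNCS 6281, pages 616--628.

\end{thebibliography}

\end{document}
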